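\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\de}{\backslash}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{On fragile graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge $e$ of a graph $G$ is {\it flexible} for a minor-closed class if neither $G\de e$ nor $G/e$ belongs to the class. For the class of planar graphs, Gubser described the 3-connected graphs outside the class with no flexible edge as minors of three periodic families. We prove that a description by finitely many periodic families exists for every minor-closed class and every bound on the number of flexible edges, and that it can be computed from the excluded minors. For each surface we determine the exact width of the periodic parts. We also describe the graphs with a vital linkage of any given order.
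\end{abstract}

\section{Introduction}

Let $\cS$ be a finite nonempty set of graphs. A graph is {\it $\cS$-free} if none of its minors is in $\cS$. An edge $e$ of $G$ is {\it flexible} if neither $G\de e$ nor $G/e$ is $\cS$-free, and $G$ is {\it $\cS$-fragile} if it has a minor in $\cS$ but no flexible edge. The $\{K_5,K_{3,3}\}$-fragile graphs are known as {\it almost-planar} graphs.

Gubser \cite{gubser} showed that a 3-connected nonplanar graph is almost-planar exactly when it is a minor of a M\"obius ladder, of a double wheel with adjacent hubs, or of three wheels glued along a triangle. Ding, Fallon, and Marshall \cite{dfm} found a short proof, reduced the list of forbidden minors to five graphs, and dealt with lower connectivity. Our aim is to extend this theorem from $\{K_5,K_{3,3}\}$ to every $\cS$, and from no flexible edges to any fixed number of them.

The statement needs one construction. A {\it template} $T=(B,R,H)$ consists of a graph $B$, a set $R\subseteq E(B)$ of {\it rails}, each given a direction, and a graph $H$ on $V(B)\cup R$ in which every edge has an end in $R$. For $n\ge1$ we form $T(n)$ from $B$ as follows. Subdivide each rail $r$ by new vertices $r^1,\dots,r^n$, following its direction. Then, for $t=1,\dots,n$, add the edge $r^ts^t$ for each $rs\in E(H)$ with $r,s\in R$, and the edge $r^tu$ for each $ru\in E(H)$ with $u\in V(B)$. Components of $H[R]$ are called {\it strips}, and the vertices of $B$ that are adjacent in $H$ to a strip are its {\it hubs}.

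For instance, M\"obius ladders come from $B=K_4$ and a strip of two rails. Double wheels come from $B=K_5$ and one rail with two hubs. Gubser's third family comes from three strips, each having one rail and one hub.

\begin{theorem}\label{thm:main}
Given $\cS$ and an integer $k\ge0$, one can compute a finite set $\cT$ of templates and a finite set $\cF$ of graphs with the following property. For every graph $G$ that has a minor in $\cS$ and no isolated vertex, these statements are equivalent.\\
\indent (i) $G$ has at most $k$ flexible edges;\\
\indent (ii) $G$ is a minor of $T(n)$ for some $T\in\cT$ and some $n\ge1$;\\
\indent (iii) $G$ is $\cF$-free.
\end{theorem}

For surfaces we can say what the strips look like. Let $\Sigma$ be a closed surface of Euler genus $g$. The graphs that embed in $\Sigma$ have finitely many excluded minors \cite{rs8}. Define
\[
\rho(\Sigma)=\begin{cases}
g+2&\text{if $\Sigma$ is orientable,}\\
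2&\text{if $\Sigma$ is nonorientable and $g$ is odd,}\\
3&\text{if $\Sigma$ is nonorientable and $g$ is even.}
\end{cases}
\]

\begin{theorem}\label{thm:surface}
Let $\cS$ be the set of excluded minors for $\Sigma$ and let $k\ge0$. Then $\cT$ can be chosen so that, in each of its templates,\\
\indent (i) every rail has degree at most two in $H$;\\
\indent (ii) every strip has at most $\rho(\Sigma)$ rails;\\
\indent (iii) if $\Sigma$ is the sphere, a strip with two rails has no hub.\\
The bound in (ii) is best possible for every $\Sigma$ and every $k$.
\end{theorem}

So in the plane, for every $k$, the only periodic parts are paths, fans, double fans, and ladders. These are the ones that already occur for $k=0$.

We remark that the earlier structure theorems known to us each treat a particular $\cS$. Besides \cite{dfm,gubser}, they include the descriptions of almost-graphic matroids \cite{kl} and of certain classes of $\{U_{2,5},U_{3,5}\}$-fragile matroids \cite{cmzw}. For general $\cS$, the theorem of Robertson and Seymour on vital linkages \cite{rs21} bounds the path-width of fragile graphs, and \cite{cgktw} gives an explicit bound on tree-width, but neither says which graphs occur. A finite $\cF$ also exists by the Graph Minor Theorem, so the substance of Theorem \ref{thm:main} is statement (ii). A result in the same spirit for crossing-critical graphs appears in \cite{dhm}. Our algorithm is far from practical, and it does not replace the short explicit lists of \cite{dfm,gubser}.

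The proof starts from the path-width bound of \cite{rs21}. Its central step cuts a vital linkage into boundedly many paths along which the whole graph can be swept in one direction. The graph is then encoded by a word, subwords encode minors, and the templates can be read from a finite automaton. In the last section the same argument extends the description of vital linkages of order two, due to Mayhew, Whittle, and van Zwam \cite{mwz}, to all orders.

As a final remark, any connected graph $J$ can be a strip when $\cS$ is arbitrary. Let $d=|V(J)|$, let $B$ consist of two copies of $K_{d+2}$ joined by a matching of $d$ rails, all directed to the second copy, and let the edges of $H$ form a copy of $J$ on $R$. Then $T(n)$ has a path-decomposition in which all bags but the two cliques have at most $d+1$ vertices. Some bag meets all branch sets of a complete minor, so a $B$-minor needs both cliques intact and $d$ disjoint paths between them. It is therefore destroyed by deleting an edge of a subdivided rail or by contracting any other edge. Thus $T(n)$ is $\{B\}$-fragile.

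\section{Some lemmas}

This section collects the tools for the main proof. Graphs are finite and simple, and parallel edges are merged whenever they arise. A flexible edge of a minor of $G$ comes from a flexible edge of $G$, so taking minors does not increase the number of flexible edges. Also, if $G\de v$ is not $\cS$-free for a vertex $v$, then every edge at $v$ is flexible.

A {\it linkage} is a subgraph whose components are paths, possibly with one vertex, and its {\it order} is the number of paths. A linkage $L$ in $G$ is {\it vital} if it spans $G$ and no other linkage joins the same pairs of vertices. A {\it linkage minor} of $(G,L)$ is obtained by contracting edges in $L$ and deleting edges not in $L$. These operations keep $L$ vital, because a second linkage in the smaller graph would lift to one in $G$. The next result is also recorded in \cite[Theorem 2]{ak}.

\begin{lemma}[Robertson and Seymour \cite{rs21}]\label{lem:rs}
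For each $p$ there is an integer $\pi(p)$ such that every graph with a vital linkage of order at most $p$ has path-width at most $\pi(p)$.
\end{lemma}

Let $h$ be the maximum of $|V(M)|+2|E(M)|$ over $M\in\cS$. We pass from minors to linkages in the way used for intertwining in \cite{rs21}.

\begin{lemma}\label{lem:vital}
Let $G$ have a minor in $\cS$, and let $Y\subseteq V(G)$ contain all isolated vertices and all ends of flexible edges. Then there is a set $Z\supseteq Y$ with $|Z|\le|Y|+2h$ such that $G\de Z$ has a vital linkage of order at most $|Z|$.
\end{lemma}

\begin{proof}
Represent a minor $M\in\cS$ by a subgraph $K$ consisting of disjoint trees, one for each vertex of $M$, and a connecting edge for each edge of $M$. Mark the ends of the connecting edges and one vertex of each tree. Prune the trees until all leaves are marked. Let $Z$ consist of $Y$, the at most $h$ marked vertices, and the at most $h$ vertices of degree three or more in the trees. Every edge at a vertex outside $K$ is flexible, so all such vertices are in $Y$. Hence $L=K\de Z$ spans $G\de Z$. Its components are interiors of paths of the trees between vertices of $Z$, and there are at most $|Z|$ of them.

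Suppose another linkage $L'$ of $G\de Z$ joins the same pairs. It has an edge $e\notin E(L)$, and $G\de e$ contains $K$. Replacing $L$ by $L'$ in $K$ gives a representation of $M$ with $e$ inside a tree, so $G/e$ has an $M$-minor too. Thus $e$ is flexible, although its ends are not in $Y$.
\end{proof}

We now encode graphs by words. Let the alphabet $A_q$ consist of the numbers $1,\dots,q$ and the two-element subsets of $\{1,\dots,q\}$. A word $w$ over $A_q$ builds a graph $G(w)$. Begin with $q$ one-vertex paths, called {\it lanes}, and read $w$ from the left. At each moment the last vertex of a lane is {\it current}. A letter $\ell$ extends lane $\ell$ by a new vertex. A letter $\{\ell,\ell'\}$ joins the current vertices of lanes $\ell$ and $\ell'$, unless they are adjacent already. A {\it subword} is obtained by erasing any set of letters. Erasing a letter contracts an edge of a lane, deletes another edge, or does nothing, so subwords give minors.

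If $G=G(w)$, we call the resulting paths a {\it system of lanes} for $G$. Let $z(G)$ be the least size of such a system. The following facts are immediate from the construction.
\begin{itemize}
\item The path-width of $G$ is at most $z(G)$.
\item Systems for disjoint graphs combine to a system for their union.
\item A new vertex with arbitrary neighbors can be added as a one-vertex lane.
\item A vertex can be deleted, its lane being replaced by the at most two remaining subpaths.
\end{itemize}
In particular, $|z(G)-z(G\de v)|\le1$ for every vertex $v$.

When $|X|=|Y|=s$, an {\it $X$--$Y$ linkage} consists of $s$ disjoint paths from $X$ to $Y$. The next lemma restates a result of Ferrero et al.\ \cite{rigid}, who identify such unique linkages with zero forcing chains. Thus $z(G)$ is the zero forcing number. We include a proof in our terms.

\begin{lemma}\label{lem:rigid}
A spanning $X$--$Y$ linkage $Q$ of $G$ is a system of lanes running from $X$ to $Y$ if and only if it is the only $X$--$Y$ linkage of $G$.
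\end{lemma}

\begin{proof}
We use induction on $|E(G)|$. An edge with both ends in $X$ is in no $X$--$Y$ linkage, and it can be created by the first letter, so we may delete it. If $x\in X\de Y$ has just one neighbor $x'$, then $xx'$ is in every $X$--$Y$ linkage, and again it can be created by the first letter. So we may delete $x$ and put $x'$ in $X$.

Suppose $G$ has an edge but neither reduction applies. Then no letter can come first, so $Q$ is not a system of lanes. Moreover, the first vertex $x_P$ of each nontrivial path $P$ of $Q$ is joined by an edge outside $Q$ to a non-initial vertex $y_P$ of some path $\phi(P)$ of $Q$. Take a cycle of the map $\phi$. Replace each $P$ on it by the edge $x_Py_P$ followed by the rest of $\phi(P)$. This gives a second $X$--$Y$ linkage.
\end{proof}

For $F\subseteq E(G)$, let $\partial F$ be the set of vertices incident with both $F$ and $E(G)\de F$. Given an ordering $e_1,\dots,e_m$ of $E(G)$, put $E_i=\{e_1,\dots,e_i\}$ and $X_i=\partial E_i$ for $0\le i\le m$. For $i\le j$, let $G_{ij}$ consist of $X_i\cup X_j$ and the edges of $E_j\de E_i$ with their ends. Notice that $G_{ij}$ and $G_{jl}$ meet exactly in $X_j$. The following is a linear form of Thomas's linked decompositions \cite{thomas}; see also \cite{kkko,lagergren}.

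\begin{lemma}\label{lem:linked}
If $G$ has path-width less than $c$, then $E(G)$ can be ordered so that $|X_i|\le c$ for all $i$, and $G_{ij}$ has an $X_i$--$X_j$ linkage whenever $|X_i|=|X_j|=\min_{i\le t\le j}|X_t|$.
\end{lemma}

\begin{proof}
Sorting the edges by the first bag that contains them gives an ordering with all $|X_i|\le c$. Among such orderings take one that minimizes $\sum|X_i|$. Suppose the conclusion fails for $i,j$. By Menger's theorem there is a set $F$ with $E_i\subseteq F\subseteq E_j$ and $|\partial F|<|X_i|$. Choose it with $|\partial F|$ minimum. For $i\le t\le j$, both $|\partial(E_t\cap F)|$ and $|\partial(E_t\cup F)|$ are at least $|\partial F|$, so by submodularity both are at most $|X_t|$. Now list the edges of $F$ first, keeping the order otherwise. The initial segment ending at $e_t$ becomes $E_t\cap F$ or $E_t\cup F$, and one of these segments is $F$. The sum decreases, a contradiction.
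\end{proof}

Our last tool is standard. Monadic second-order sentences may quantify over vertices, edges, and sets of these, and we also let them refer to the lanes and their ends.

\begin{lemma}\label{lem:mso}
Given $q$ and a monadic second-order sentence $\varphi$, one can construct a deterministic finite automaton that accepts a word $w$ over $A_q$ if and only if $G(w)$ satisfies $\varphi$.
\end{lemma}

\begin{proof}
Identify each edge, and each vertex other than the $q$ initial ones, with the position of the letter that creates it. Incidence is definable from the letters and their order, so $\varphi$ translates into a monadic second-order sentence about $w$. By the B\"uchi--Elgot--Trakhtenbrot theorem (see \cite{ce}), such a sentence can be effectively converted into an equivalent automaton.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}

The proof rests on three further lemmas. The first shows that, up to boundedly many cuts, every vital linkage is a system of lanes. The device of replacing the part between two similar separations by disjoint paths is borrowed from bounds on obstructions, as in \cite{lagergren}.

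\begin{lemma}\label{lem:straight}
If $L$ is a vital linkage of order at most $p$ in $G$, then $G$ has a system of at most $f(p)$ lanes, each a subpath of $L$. Here $f(p)$ can be computed from $p$ and $\pi(p)$.
\end{lemma}

\begin{proof}
Extend each path of $L$ at both ends by a new pendant edge, and call the new vertices {\it terminals}. The linkage stays vital, and the path-width is less than $c=\pi(p)+2$. It suffices to treat the enlarged graph, since deleting a terminal does not split a lane. Order the edges as in Lemma \ref{lem:linked}. No $X_i$ contains a terminal, and every other vertex has degree two in $L$. Call an interval $[i,j]$ of indices {\it straight} if $L\cap G_{ij}$ is a system of lanes for $G_{ij}$ running from $X_i$ to $X_j$. Put $\tau=(c+2p+2)^{c+2p}$.

Consider an interval on which $|X_i|\ge s$. Let $i_0<\dots<i_N$ be its indices with $|X_i|=s$, and call the intervals $[i_{t-1},i_t]$ {\it gaps}. We claim that $[i_0,i_N]$ can be cut into at most $\tau$ straight intervals and at most $\tau$ gaps.

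For each gap $[i,j]$ choose an $X_i$--$X_j$ linkage in $G_{ij}$, using an edge outside $L$ if this is possible. These linkages combine into $s$ disjoint paths, which label the vertices of each $X_{i_t}$ by $1,\dots,s$. Let $L_i$ be the subgraph formed by the edges of $L$ in $E_i$. Its components are paths whose ends are terminals or vertices of $X_i$. For $i\in\{i_0,\dots,i_N\}$, the {\it type} of $i$ records the degree in $L_i$ of each terminal and each labeled vertex, and, when the degree is one, which terminal or label is at the other end of its path. There are at most $\tau$ types.

Suppose $i<j$ have the same type. Let $Q_\ell$ be the part in $G_{ij}$ of the path labeled $\ell$, with ends $x_\ell\in X_i$ and $y_\ell\in X_j$. Call $\ell$ {\it active} if $x_\ell$ has degree one in $L_i$. The union of $L_i$ and the active paths $Q_\ell$ is a linkage joining the same pairs as $L_j$. It meets the edges of $L$ outside $E_j$ only at the active vertices $y_\ell$. Indeed, an inactive $y_\ell$ that lies in $L_i$ belongs to $X_i$, so it equals $x_\ell$ and has both its $L$-edges in $E_i$. Hence we may substitute this linkage for $L_j$ in $L$. As $L$ is vital, nothing changes. Thus the edges of $L$ in $E_j\de E_i$ are exactly the edges of the active paths.

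If $\ell$ is inactive, it follows that no edge of $L$ in $E_j\de E_i$ meets $Q_\ell$. When the recorded degree is zero this gives $x_\ell\in X_j$, and when it is two this gives $y_\ell\in X_i$. In both cases $Q_\ell$ is a single vertex. A vertex of $G_{ij}$ outside $X_i\cup X_j$ has all its edges in $E_j\de E_i$, so it lies on an active path. Therefore $L\cap G_{ij}=Q_1\cup\dots\cup Q_s$, and this linkage spans $G_{ij}$. By our choice of linkages, no gap within $[i,j]$ has a linkage between its two end sets that uses an edge outside $L$, so the chosen one is unique. These gaps are straight by Lemma \ref{lem:rigid}, and concatenating their words shows that $[i,j]$ is straight.

Now start at $i_0$, jump to the last index of the same type, cross one gap, and repeat. No type is used twice, and the claim follows.

Define $n_{c+1}=0$ and $n_s=\tau+(\tau+2)(n_{s+1}+2)$. By downward induction on $s$, every interval on which $|X_i|\ge s$ can be cut into at most $n_s$ pieces, each straight or of length one. Indeed, apart from at most $\tau$ straight intervals, the claim leaves at most $\tau+2$ intervals in whose interior $|X_i|\ge s+1$. From each we cut off a piece of length one at either end, and apply induction to the rest.

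Apply this to $[0,m]$ with $s=0$. Let $Z$ contain $X_i\cup X_j$ for every piece $[i,j]$, and also the ends of $e_j$ when $j=i+1$. Then $G\de Z$ is a disjoint union of graphs $G_{ij}\de(X_i\cup X_j)$ with $[i,j]$ straight. Each of these has a system of at most $c$ lanes contained in $L$. Adding the vertices of $Z$ as one-vertex lanes proves the lemma with $f(p)=(3c+2)n_0$.
\end{proof}

\begin{lemma}\label{lem:comp}
The functions $\pi$ and $f$ can be chosen to be computable.
\end{lemma}

\begin{proof}
Call $q\ge p$ {\it good} if every graph $G$ with $z(G)\le q+3$ and a vital linkage of order at most $p$ has $z(G)\le q$. A good $q$ exists by Lemma \ref{lem:straight}. Having such a linkage is a monadic second-order property, and so is $z(G)\le q$ by Lemma \ref{lem:rigid}. Hence Lemma \ref{lem:mso} lets us decide whether $q$ is good, and we can find a good $q$.

We show by induction on $|E(G)|$ that $z(G)\le q$ whenever $G$ has a vital linkage of order at most $p$. This is clear without edges. Otherwise let $G'$ be a linkage minor obtained by deleting or contracting one edge. We recover $G$ from $G'$ by deleting one vertex and adding at most two. So $z(G)\le z(G')+3\le q+3$, and then $z(G)\le q$ because $q$ is good. Thus we may take $\pi(p)=q$.
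\end{proof}

The third lemma turns words into templates. Its first step is the known decomposition of a subword-closed language into products; see \cite{acbj}.

\begin{lemma}\label{lem:template}
Let $W$ be a set of words over $A_q$ that is closed under subwords and is accepted by a given finite automaton. Then one can compute finitely many templates $T$, each with words $w_1,w_2,\ldots\in W$ satisfying $G(w_n)=T(n)$, such that every member of $W$ is a subword of one of these words.
\end{lemma}

\begin{proof}
An accepting run visits distinct strongly connected components $C_0,\dots,C_m$ of the automaton, entering $C_i$ on a letter $a_i$ for $i\ge1$. Let $D_i$ be the set of letters on the transitions inside $C_i$. The accepted word belongs to
\[
P=D_0^*\,a_1\,D_1^*\cdots a_m\,D_m^*.
\]
We may insert into the run any number of closed walks through all transitions of $C_i$. So every member of $P$ is a subword of an accepted word, and $P\subseteq W$. Hence $W$ is a union of finitely many such products, which can be listed.

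Fix $P$. Let the word $b_i$ list the numbers in $D_i$ and let $c_i$ list the pairs in $D_i$. For $n\ge0$ put
\[
w_n=(b_0c_0)^nb_0\;a_1\;(b_1c_1)^nb_1\cdots a_m\;(b_mc_m)^nb_m .
\]
Then $w_n\in P$, and every member of $P$ of length at most $n$ is a subword of $w_n$.

We build $T$ from $G(w_0)$. If $\ell\in D_i$, let $r_{i\ell}$ be the edge created by the letter $\ell$ of $b_i$. These edges, directed along the lanes, are the rails. If $\ell\notin D_i$, let $u_{i\ell}$ be the vertex of lane $\ell$ that is current while $b_i$ is read. Now consider each $\{\ell,\ell'\}\in D_i$. If $\ell,\ell'\in D_i$, put $r_{i\ell}r_{i\ell'}$ in $H$. If only $\ell$ is in $D_i$, put $r_{i\ell}u_{i\ell'}$ in $H$. If neither is, add the edge $u_{i\ell}u_{i\ell'}$ to $G(w_0)$. Let $B$ be $G(w_0)$ with these added edges. Then $T(n)=G(w_n)$ for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
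Put $p=2k+3h+2$ and $q_0=p+f(p)$, which is computable by Lemma \ref{lem:comp}. Lemmas \ref{lem:vital} and \ref{lem:straight} give the following.

\medskip
$(*)$ {\it If $G$ has a minor in $\cS$, at most $k$ flexible edges, and at most $h+2$ isolated vertices, then $z(G)\le q_0$.}
\medskip

For $q\le q_0+2$, let $W_q$ be the set of words $w$ over $A_q$ such that $G(w)$ has at most $k$ flexible edges. It is closed under subwords. That $G\de e$ or $G/e$ has a fixed minor is a monadic second-order property of $G$ and $e$, so Lemma \ref{lem:mso} provides a deterministic automaton for $W_q$. Let $\cT$ consist of all templates that Lemma \ref{lem:template} gives for these sets.

(i) $\Leftrightarrow$ (ii): If (i) holds, then by $(*)$ we have $G=G(w)$ with $w\in W_q$ for some $q\le q_0$. So $G$ is a minor of some $T(n)$ with $T\in\cT$. Conversely, each such $T(n)$ is built by a word in some $W_q$. Hence it has at most $k$ flexible edges, and so do its minors.

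(i) $\Leftrightarrow$ (iii): Let $\cF$ consist of the minor-minimal graphs with more than $k$ flexible edges. The equivalence is then clear. It remains to compute a bound on the size of a member $G$ of $\cF$, for then $\cF$ can be found by exhaustive search.

If $G$ had more than $h$ isolated vertices, deleting one would not affect which edges are flexible. So it has at most $h$. For a flexible edge $e$, statement $(*)$ therefore applies to $G\de e$, and $q=z(G)\le q_0+2$. Let $w$ be a shortest word over $A_q$ with $G(w)=G$. Each of its letters creates an edge, so every proper subword gives a proper minor and belongs to $W_q$, whereas $w\notin W_q$. The run of the automaton on $w$ cannot repeat a state, since removing the part between the two visits would leave a rejected proper subword. Thus $|w|$ is less than the number of states, and $|V(G)|\le q+|w|$ is bounded as required.
\end{proof}

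\section{Graphs on surfaces}

In this section $\cS$ is the set of excluded minors for a closed surface $\Sigma$ of Euler genus $g$. We refer to \cite{mt} for the basic topology. A cycle of an embedded graph is {\it facial} if it is two-sided and no edge leaves it on one of its sides. The first lemma is a standard homology argument.

\begin{lemma}\label{lem:facial}
Let $J$ be a connected graph embedded in $\Sigma$. Suppose $g+1$ disjoint cycles together form an induced subgraph $U$, and $J\de V(U)$ is connected. Then one of the cycles is facial.
\end{lemma}

\begin{proof}
Since $H_1(\Sigma;\mathbb Z_2)$ has dimension $g$, the union $U'$ of some nonempty set of the cycles is null-homologous. So the components of $\Sigma\de U'$ can be colored with two colors, with different colors on the two sides of each cycle of $U'$. The graph $J\de V(U')$ is connected, and every edge outside $U'$ has an end in it. Hence all these edges lie in one color.
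\end{proof}

The second lemma finds room for one more arc beside many parallel ones. The Euler genus of a surface with boundary is that of the closed surface obtained by capping its boundary circles.

\begin{lemma}\label{lem:band}
Let $N$ be a regular neighborhood of a graph embedded in $\Sigma$, and let $F$ be a component of the closure of $\Sigma\de N$. Let $\alpha,\beta$ be disjoint arcs of the boundary of $F$, passing in order through points $a_1,\dots,a_d$ and $b_1,\dots,b_d$, where $d>\rho(\Sigma)$. Suppose $F$ contains disjoint arcs from $a_j$ to $b_j$ for $j=2,\dots,d$. Then $N$ can be embedded in $\Sigma$ so that there are disjoint arcs outside $N$ from $a_j$ to $b_j$ for $j=1,\dots,d$.
\end{lemma}

\begin{proof}
Direct $\alpha$ and $\beta$ by increasing index. We need a band from $\alpha$ to $\beta$ that matches their directions. If $F$ is nonorientable, such a band exists, because a band can be reversed by passing it through a crosscap. If $F$ is orientable and exactly one of $\alpha,\beta$ agrees with the boundary orientation, any band will do. In the remaining case we say that $\alpha,\beta$ are {\it twisted}.

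Suppose they are twisted, and let $g'$ be the Euler genus of $F$. Cap the boundary circles of $F$. Put a vertex in the cap beside $\alpha$ and a vertex in the cap beside $\beta$, and extend the given arcs to $m=d-1$ parallel edges between these vertices. If $\alpha,\beta$ lie on the same circle, add one more edge inside its cap, so that $m=d$. The edges have the same cyclic order at both vertices. Hence there are at most two facial walks, and Euler's formula gives $g'\ge m-2$. Thus $g'\ge d-3$, and $g'\ge d-2$ if $\alpha,\beta$ lie on the same circle.

If $\Sigma$ is nonorientable and $g'>0$, replace $F$ by a nonorientable surface with the same boundary and Euler genus. The resulting closed surface is homeomorphic to $\Sigma$, and we are done.

Otherwise $\alpha,\beta$ lie on different circles, as we now check. Let $\Gamma$ be the circle containing $\beta$. If $\Sigma$ is nonorientable, then $g'=0$. This forces different circles and $d=3$, so $g$ is odd. If $\Sigma$ is orientable, then $d\ge g+3$. This forces different circles and $g'=g$, so $\Gamma$ separates $\Sigma$. Cut $\Sigma$ along $\Gamma$ and glue it back by a reflection. The Euler genus is unchanged, and in the second case the surface stays orientable. So in both cases the new surface is homeomorphic to $\Sigma$, and in it $\alpha,\beta$ are not twisted.
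\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Take $\cT$ from the proof of Theorem \ref{thm:main}, and discard each $T$ for which all $T(n)$ embed in $\Sigma$. Let $T$ be a remaining template. Every $T(n)$ has at most $k$ flexible edges, and some $T(n_0)$ does not embed.

If a rail has three neighbors in $H$, then $T(n)$ has a $K_{3,n}$-minor. For large $n$ the graph $K_{3,n-1}$ does not embed in $\Sigma$, so all $3n$ edges of $K_{3,n}$ are flexible. This contradiction proves (i). In particular, each strip is a path or a cycle.

Suppose a strip violates (ii) or (iii). List its rails as $r_1,\dots,r_d$ along a path of $H$. Either $d>\rho(\Sigma)\ge2$, or $\Sigma$ is the sphere, $d=2$, and we may assume that $r_1$ is adjacent to a hub $u$. Call $\{r_1^t,\dots,r_d^t\}$ {\it layer $t$}. Take $n$ very large, and choose $t_0$ within $k+1$ of $n/2$ so that $v=r_1^{t_0}$ meets no flexible edge. Then $T(n)\de v$ embeds in $\Sigma$. Fix an embedding, and let $J$ be the component that contains the rest of the layers.

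For $j<d$ let $C_j^t$ be the cycle $r_j^tr_{j+1}^tr_{j+1}^{t+1}r_j^{t+1}$. Fix $j$, and take these cycles for any $g+1$ multiples $t$ of three with $n_0\le t\le t_0-3$. They are disjoint and their union is induced. The layers below $t_0$ with index congruent to $2$ modulo $3$ avoid them. Each of these layers is connected, and they are joined to each other along any rail other than $r_j,r_{j+1}$, or through $u$ if $d=2$. Every neighbor of the cycles lies in one of these layers, lies on such a rail below $t_0$, or is a hub. So deleting the cycles leaves $J$ connected, and one of them is facial by Lemma \ref{lem:facial}.

As $n$ is large, it follows that for some $a$ with $n_0\le a\le t_0-3$, all of $C_1^a,\dots,C_{d-1}^a$ are facial. Symmetrically, for some $b\ge t_0+3$, all of $C_1^{b-1},\dots,C_{d-1}^{b-1}$ are facial. Let $O$ be obtained from $T(n)$ by deleting layers $a+1,\dots,b-1$, and let $O'$ be $O$ with the $d$ edges $r_j^ar_j^b$ added. Since $O'$ has a $T(n_0)$-minor, we reach a contradiction by embedding $O'$ in $\Sigma$.

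Let $N$ be a thin regular neighborhood of $O$. Let $a_j$ and $b_j$ be the points where the edges $r_j^ar_j^{a+1}$ and $r_j^br_j^{b-1}$ leave $N$. The facial cycles provide disjoint boundary arcs $\alpha$ and $\beta$ of $N$ through $a_1,\dots,a_d$ and $b_1,\dots,b_d$, in order. The rails $r_2,\dots,r_d$ provide disjoint arcs from $a_j$ to $b_j$ outside $N$. If $d>\rho(\Sigma)$, Lemma \ref{lem:band} embeds $O'$. This proves (ii).

For (iii), the two new edges can be drawn at once unless $\alpha,\beta$ are twisted, so suppose they are. The cycle
\[
C=u\,r_1^{a+1}r_2^{a+1}r_2^{a+2}\cdots r_2^{b-1}r_1^{b-1}u
\]
meets $O$ only in $u$. It runs beside $\alpha$ in the direction of $\alpha$, and beside $\beta$ against the direction of $\beta$. Being twisted, $\alpha$ and $\beta$ therefore lie on opposite sides of $C$. Reflect the disc bounded by $C$ that contains $\beta$, keeping $u$ fixed. In the new embedding of $O$, both arcs border the face containing $C\de u$, and they are no longer twisted. So $O'$ is planar, which proves (iii).

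It remains to show that $\rho=\rho(\Sigma)$ is best possible. If all strips of $T$ have fewer than $\rho$ rails, then each component of $T(n)\de V(B)$ has path-width less than $\rho$. The $\rho\times\rho$ grid has path-width $\rho$, so a minor of $T(n)$ contains at most $|V(B)|$ disjoint such grids. It is thus enough to find $\cS$-fragile graphs without isolated vertices that contain arbitrarily many of them.

For the sphere, take the M\"obius ladders. If $g$ is odd, take $g+1$ disjoint long M\"obius ladders. Each is projective-planar and almost-planar, and Euler genus is additive over components. So the union is $\cS$-fragile.

Suppose $\Sigma$ is nonorientable and $g$ is even. For $n\ge5$, the toroidal grid $C_3\times C_n$ does not embed in the Klein bottle, by a theorem of Riskin \cite{riskin}. After contracting an edge of a triangle, or deleting any other edge, some noncontractible simple closed curve of the torus meets the graph in only two points. Cutting along it and regluing by a reflection that fixes these points embeds that graph in the Klein bottle. Hence the union of $g/2$ disjoint copies of $C_3\times C_n$ has no flexible edge. Suppose the union embeds in $\Sigma$. The regular neighborhood of each copy has Euler genus at least two, with equality only if it is orientable. These genera sum to at most $g$, so $\Sigma$ is the connected sum of $g/2$ tori, a contradiction.

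Finally, suppose $\Sigma$ is orientable and $g\ge2$. Take a grid with $\rho$ rows and $n\ge\rho$ columns, and join the last vertex of row $j$ to the first vertex of row $\rho+1-j$ for each $j$. This graph lies in a M\"obius band, and adding a disc embeds it in the projective plane. The rows form $\rho/2$ nested contractible cycles around the disc. A noncontractible simple closed curve either meets every column, or enters the disc and meets each of these cycles twice. A curve along a column then shows that the face-width is exactly $\rho$. Contracting an edge of a column, or deleting any other edge, lowers it to $\rho-1$. Fiedler, Huneke, Richter, and Robertson \cite{fhrr} proved that a graph embedded in the projective plane with face-width $r\ne2$ has orientable genus $\lfloor r/2\rfloor$. So the genus drops from $g/2+1$ to $g/2$, and the graph is $\cS$-fragile.

In each case the number of disjoint $\rho\times\rho$ grids grows without bound, which completes the proof.
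\end{proof}

\section{Graphs with a vital linkage}

Mayhew, Whittle, and van Zwam \cite{mwz} proved that the vital linkages of order two are the linkage minors of a single explicit sequence. Finitely many periodic sequences suffice for every order. If $K$ is a spanning linkage of $B$ that contains all rails of $T=(B,R,H)$, let $K(n)$ denote its subdivision in $T(n)$.

\begin{theorem}\label{thm:linkage}
Given $p$, one can compute finitely many such pairs $(T,K)$ so that the following are equivalent for every spanning linkage $L$ of order $p$ in a graph $G$.\\
\indent (i) $L$ is vital;\\
\indent (ii) $(G,L)$ is a linkage minor of $(T(n),K(n))$ for one of the pairs and some $n\ge1$.
\end{theorem}

\begin{proof}
Suppose $L$ is vital. Lemma \ref{lem:straight} gives a system of $q\le f(p)$ lanes contained in $L$. The other edges of $L$ join ends of lanes. Record them as a matching $D$ on the $2q$ formal ends, which strings the lanes into $p$ paths. For any word $w$ over $A_q$, let $G(w)+D$ be obtained by adding the corresponding edges. The paths of a vital linkage are induced. So $G=G(w)+D$ for a word $w$ in which no letter joins two lanes of the same path.

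For each of the finitely many choices of $q$ and $D$, let $W$ be the set of all such words for which the lanes and $D$ form a vital linkage of $G(w)+D$. Subwords give linkage minors, so $W$ is closed under subwords, and Lemma \ref{lem:mso} provides an automaton for it. Apply Lemma \ref{lem:template}. In each resulting template the ends of the lanes are vertices of $B$. Add the edges of $D$ to $B$, and let $K$ consist of these edges and the lanes of $B$. Then every $K(n)$ is vital in $T(n)$, which gives (ii) $\Rightarrow$ (i). Every member of $W$ is a subword of some $w_n$, which gives (i) $\Rightarrow$ (ii).
\end{proof}

\end{document}
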